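\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Si}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
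\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Modules with no cohomology and hyperfocal subgroups]{Modules with no cohomology, hyperfocal subgroups and blocks of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $p$, we determine the finite groups for which the inner product of Brauer characters computes every finite Euler characteristic of Ext groups: no element of order $p$ may lie in the $p$-residual of its centralizer. This Euler formula is a derived invariant, and we prove it for all blocks with abelian hyperfocal subgroups. For a block of a symmetric group in odd characteristic, it holds precisely when the defect groups are abelian, while Turner doubles show that it always holds for graded modules.
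\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. An object $M$ of the bounded derived category $D^b(kG)$ of finite dimensional $kG$-modules has a virtual Brauer character $\varphi_M$, defined on the set $G_{p'}$ of $p$-regular elements. We put
\[
\langle M,N\rangle:=\frac1{|G|}\sum_{g\in G_{p'}}\overline{\varphi_M(g)}\,\varphi_N(g)\in\Q .
\]
In the basis of simple modules, the matrix of this form is the inverse of the Cartan matrix. When the total space $\Ext^*_{kG}(M,N)$ is finite dimensional, there is also the integer
\[
\chi(M,N):=\sum_{i\in\Z}(-1)^i\dim\Ext^i_{kG}(M,N).
\]
The two numbers agree if $M$ is perfect. However, $\chi(M,N)$ is defined for many pairs of non-perfect objects. For example, Benson, Carlson and Robinson \cite{BCR} and Benson \cite{Ben} showed that the principal block contains non-projective modules $N$ with $H^*(G,N)=0$ exactly when the centralizer of some element of order $p$ is not $p$-nilpotent.

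We say that $kG$, or a block of $kG$, satisfies the \emph{Euler formula} if
\[
\chi(M,N)=\langle M,N\rangle
\]
for all objects $M,N$ of its bounded derived category for which the left hand side is defined. In that case, the non-vanishing of Ext groups can be deduced from characters. The Euler formula is invariant under derived equivalences, and our goal is to identify the $p$-local condition behind it. Recall that $O^p(H)$ is the subgroup of $H$ generated by the $p$-regular elements.

\begin{MainTheorem}\label{TA}
For odd $p$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] no element $z\in G$ of order $p$ lies in $O^p(C_G(z))$;
\item[{\rm (ii)}] there is a perfect complex of $kG$-modules with non-zero Euler characteristic whose cohomology has only trivial composition factors;
\item[{\rm (iii)}] $kG$ satisfies the Euler formula;
\item[{\rm (iv)}] if $M$ is a $kG$-module with $H^*(G,M)=0$, then $\sum_{g\in G_{p'}}\varphi_M(g)=0$.
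\end{enumerate}
For $p=2$, each of {\rm (i)--(iii)} implies the next statement.
\end{MainTheorem}

When $p$ is odd and (i) fails, we write down a module $M$ with $H^*(G,M)=0$ and $\langle k,M\rangle=(p-2)/p$. The positive half of the theorem extends to arbitrary blocks. The role of $O^p$ is then played by Puig's hyperfocal subgroup, see \S\ref{SSHyp}.

\begin{MainTheorem}\label{TB}
Let $p$ be any prime and $B$ a block of $kG$. Suppose that, for every $B$-Brauer pair $(E,e)$ with $E\neq1$ elementary abelian, $E$ is not contained in a hyperfocal subgroup of $kC_G(E)e$. Then $B$ satisfies the Euler formula. In particular, this is the case if $B$ has abelian defect groups or, more generally, abelian hyperfocal subgroups.
\end{MainTheorem}

The classification of finite simple groups is not used in either theorem.

It is a long-standing question whether every simple module in the principal block has non-zero cohomology. Linnell \cite{Lin} and Linnell and Stammbach \cite{LS} proved this for $p$-solvable and $p$-constrained groups. Theorem~\ref{TA} yields a criterion in terms of the Cartan matrix. It also exhibits a piece of $p$-local information which the derived category remembers.

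\begin{MainCorollary}\label{CC}
We have:
\begin{enumerate}
\item[{\rm (i)}] Suppose that $G$ satisfies condition {\rm (i)} of Theorem~\ref{TA}, with $p$ arbitrary. Then $H^*(G,M)\neq0$ if $M$ is a reduction modulo $p$ of a lattice affording an irreducible character in the principal block, or if $M$ is simple and the $(k,M)$-entry of the inverse Cartan matrix is non-zero.
\item[{\rm (ii)}] For odd $p$, condition {\rm (i)} of Theorem~\ref{TA} depends only on the derived equivalence class of the principal block of $kG$.
\end{enumerate}
\end{MainCorollary}

Blocks with abelian hyperfocal subgroups are those for which the conjectures of Brou\'e \cite{Bro} and Rouquier \cite{Rou} predict a derived equivalence with a block of a $p$-local subgroup. Beyond this range, the numerical form of Alperin's weight conjecture has recently been announced in general \cite{OAI}, but derived categories are poorly understood. The symmetric groups $\Si_n$ are an exception. Chuang and Rouquier \cite{CR} showed that their blocks of a given weight $w$ are derived equivalent, and Evseev and Kleshchev \cite{EK} identified the common derived category as that of a Turner double. The defect groups of these blocks are abelian if and only if $w<p$, and the blocks carry the grading of Brundan and Kleshchev \cite{BK}. The next result isolates a feature of the abelian defect theory which Turner doubles retain only at the graded level.

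\begin{MainTheorem}\label{TD}
Let $B$ be a block of $k\Si_n$ of weight $w$.
\begin{enumerate}
\item[{\rm (i)}] $B$ satisfies the Euler formula if and only if either $p$ is odd and $w<p$, or $p=2$ and $w<4$.
\item[{\rm (ii)}] For all $p$ and $w$, if $M$ and $N$ are bounded complexes of graded $B$-modules and $\chi(M,N)$ is defined, then $\chi(M,N)=\langle M,N\rangle$.
\end{enumerate}
\end{MainTheorem}

These results have definite limits. They concern one derived invariant, and they fall short of a description of derived categories of blocks with non-abelian defect groups of the kind obtained in \cite{EK}. We do not settle the question on cohomology of simple modules, even for symmetric groups. For $p=2$, we do not know whether (iv) implies (i) in Theorem~\ref{TA}.

The proofs are organized as follows. Section~\ref{SPrelim} collects facts on Euler forms, supports and hyperfocal subgroups. To prove the Euler formula for $M$, it is enough to build from $M$ a perfect complex whose class is a non-zero multiple of the class of $M$. Perfect complexes built from the trivial module are the main tool of \cite{BCR}, but the usual Koszul construction on classes of even degree produces the class zero. We instead remove the components of the support of $M$ one at a time. In Section~\ref{SLoc}, we show that at the generic point of a component a sum of even shifts of $M$ is induced from the centralizer of an elementary abelian subgroup. This is a variant of Benson's local analysis in \cite{Ben}. In Section~\ref{SPerf}, a $p$-quotient of the centralizer, or of one of its blocks, is used to show that the class of $M$ is torsion at that point.

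In Section~\ref{SPer}, we factor $z-1$ through projective covers of non-trivial simple modules and obtain an explicit exact complex of period two. Its images violate the Euler formula. Symmetric groups are treated in Section~\ref{SSym}.

\section{Preliminaries}\label{SPrelim}

Modules over finite dimensional algebras are finite dimensional. We write $\thick(M)$ for the smallest triangulated subcategory which contains $M$ and is closed under direct summands. Every element of the Grothendieck group $K_0$ of a triangulated category is the class of an object.

\subsection{Euler forms}\label{SSEuler}
The form $\langle\cdot,\cdot\rangle$ is symmetric and satisfies Frobenius reciprocity, and different blocks are orthogonal with respect to it. The Cartan matrix of a block is non-singular. So $\langle\cdot,\cdot\rangle$ is the only $\Q$-valued bilinear form on the Grothendieck group with $\langle Y,N\rangle=\chi(Y,N)$ for perfect $Y$. As derived equivalences preserve perfect complexes, they preserve the form, and hence the validity of the Euler formula.

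We call $M\in D^b(kG)$ \emph{numerically perfect} if there are a perfect complex $Y\in\thick(M)$ and an integer $n\neq0$ such that $[Y]=n[M]$ in $K_0(\thick(M))$.

\begin{Lemma}\label{LNum}
If $M$ is numerically perfect and $\chi(M,N)$ is defined, then $\chi(M,N)=\langle M,N\rangle$.
\end{Lemma}

\begin{proof}
Both $\chi(\cdot,N)$ and $\langle\cdot,N\rangle$ define homomorphisms $K_0(\thick(M))\to\Q$, and they agree on $[Y]$.
\end{proof}

\subsection{Supports}
For a finite group $H$, let $R_H$ be the even degree part of $H^*(H,k)$. This is a Noetherian commutative graded ring acting centrally on $D^b(kH)$. All primes and localizations below are homogeneous. If $K\le H$, then $R_K$ is finite over $R_H$, and a prime of $R_K$ is said to lie \emph{over} its inverse image in $R_H$. The $R_H$-module $\Ext^*_{kH}(M,M)$ is finitely generated, and its support is denoted by $\supp M$.

A \emph{source} of a prime $\fp$ of $R_H$ is a pair $(E,\fs)$, where $E\le H$ is an elementary abelian $p$-subgroup, $\fs$ is a prime of $R_E$ over $\fp$, and no prime of $R_F$ with $F<E$ lies over $\fs$. We need the following standard results, see \cite{Qui,AS}, \cite[Chapter 5]{BenBook} and \cite[\S9]{BIK1}.

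\begin{Theorem}\label{TSupp}
Let $M\in D^b(kH)$.
\begin{enumerate}
\item[{\rm (i)}] $M$ is perfect if and only if $\supp M\subseteq\{R_H^{>0}\}$.
\item[{\rm (ii)}] If $K\le H$ and $\fr$ is a prime of $R_K$ over $\fp$, then $\fr\in\supp\Res_KM$ if and only if $\fp\in\supp M$.
\item[{\rm (iii)}] Every prime of $R_H$ has a source, which is unique up to $H$-conjugacy.
\end{enumerate}
\end{Theorem}

Let $E$ be elementary abelian. For $\la\in\Hom(E,\F_p)$, let $y_\la\in H^2(E,k)$ be the Bockstein of $\la$, and put
\[
\Delta_E:=\prod_{\la\neq0}y_\la .
\]
For $\la\neq0$, the kernel of the surjection $R_E\to R_{\ker\la}$ has the same radical as $(y_\la)$. Therefore
\begin{equation}\label{EDelta}
\Delta_E\notin\fs\quad\text{whenever $(E,\fs)$ is a source.}
\end{equation}
By the projection formula, $\Delta_E$ acts as zero on every complex induced from a proper subgroup of $E$.

\subsection{Hyperfocal subgroups}\label{SSHyp}
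We refer to \cite{AKO} for Brauer pairs and fusion systems. Consider a block of $kH$ with defect group $P$ and fusion system $\cF$. Its \emph{hyperfocal subgroup} is the normal subgroup $Q$ of $P$ generated by the commutator subgroups $[S,\al]$, where $S\le P$ and $\al\in\Aut_\cF(S)$ has order prime to $p$. The existence of hyperfocal subalgebras gives:

\begin{Theorem}\label{TPuig}{\rm \cite[Theorem 1.8]{Puig}}
Let $A=ikHi$ be the corresponding source algebra. There is an algebra grading $A=\bigoplus_{u\in P/Q}A_u$ such that $gi\in A_{gQ}$ for all $g\in P$.
\end{Theorem}

\begin{Lemma}\label{LAb}
A block $B$ with abelian hyperfocal subgroups satisfies the hypothesis of Theorem~\ref{TB}.
\end{Lemma}

\begin{proof}
Let $(E,e)$ be a $B$-Brauer pair with $E\neq1$ elementary abelian. After conjugation, the fusion system $\cF$ of $kC_G(E)e$ is a subsystem of that of $B$. So its hyperfocal subgroup $Q$ is abelian. By \cite[Theorem I.7.4]{AKO}, there is a saturated subsystem $\mathcal E$ of $\cF$ on $Q$ which contains the $p'$-elements of $\Aut_\cF(S)$ for all $S\le Q$. Since $Q$ is abelian, $I:=\Aut_{\mathcal E}(Q)$ is a $p'$-group, and every morphism of $\mathcal E$ is a restriction of an element of $I$. Coprime action gives $[S,\al]=[[S,\al],\al]$ for each of the subgroups generating $Q$. Hence $Q=[Q,I]$, and so $C_Q(I)=1$. As $E$ is central in $C_G(E)$, we get $E\cap Q\le C_Q(I)=1$.
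\end{proof}

\section{Localization at a generic point}\label{SLoc}

In this section and in \S\ref{SSTwist}, we fix a non-perfect object $M\in D^b(kG)$, a minimal element $\fp$ of $\supp M$, and a source $(E,\fs)$ of $\fp$. Then $E\neq1$. We put $C:=C_G(E)$ and denote by $\fq$ the inverse image of $\fs$ in $R_C$. Since $C$ centralizes $E$, the pair $(E,\fs)$ is the only source of $\fq$.

\subsection{The localized categories}\label{SSLoc}
Let $H\le G$ and let $\cS$ be a thick subcategory of $D^b(kH)$. The ring $R_G$ acts on $\cS$ through restriction. Let $\cS_\fp$ be the category with the same objects as $\cS$, in which the morphisms from $Y$ to $Y'$ are the degree zero elements of $\Ext^*_{kH}(Y,Y')_\fp$. It is the Verdier quotient of $\cS$ by the objects which become zero in it, see \cite[\S3]{BIK2}.

Let $\cD(H)$ be the idempotent completion of $D^b(kH)_\fp$, which is triangulated by \cite{BS}. The ring $R_H$ acts centrally on $\cD(H)$. Induction, restriction and conjugation are $R_G$-linear. So they pass to the categories $\cD(H)$, together with their adjunctions and the Mackey formula.

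Let $J\subseteq R_G$ be the annihilator of $\Ext^*_{kG}(M,M)$. The action of $R_H$ on $\Res_HM\in\cD(H)$ factors through $(R_H/JR_H)_\fp$. By the minimality of $\fp$, this ring is graded Artinian. It is therefore a product of graded local rings, one for each prime $\fr$ of $R_H$ over $\fp$. The corresponding idempotents give a decomposition
\begin{equation}\label{EDec}
\Res_HM=\bigoplus_{\fr\text{ over }\fp}M_\fr\qquad\text{in }\cD(H).
\end{equation}
Homogeneous elements of $\fr$ act nilpotently on $M_\fr$, and the other homogeneous elements of $R_H$ act invertibly. For $K\le H$, the object $\Res_KM_\fr$ is the sum of the $M_{\fr'}$ with $\fr'$ over $\fr$. In particular, $\Res_EM_\fq=M_\fs$.

\begin{Lemma}\label{LDetect}
Let $(H,\fr)$ be $(G,\fp)$ or $(C,\fq)$. Suppose that all homogeneous elements of $R_H\setminus\fr$ act invertibly on $Y\in\cD(H)$. If $\Res_EY=0$, then $Y=0$.
\end{Lemma}

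\begin{proof}
The object $Y\oplus Y[1]$ is the cone of an idempotent endomorphism in $D^b(kH)_\fp$. So it is isomorphic to an object $Y'$ of $D^b(kH)$. By assumption, $\fs\notin\supp\Res_EY'$, whence $\fr\notin\supp Y'$ by Theorem~\ref{TSupp}(ii). Now
$\Ext^*_{kH}(Y',Y')_\fp=\Ext^*_{kH}(Y',Y')_\fr=0$.
\end{proof}

\begin{Corollary}\label{CDetect}
Let $Y$ be an object of $\thick(M_\fq)\subseteq\cD(C)$. If $\Delta_E$ acts as zero on $\Res_EY$, then $Y=0$.
\end{Corollary}

\begin{proof}
The objects on which a given homogeneous element acts invertibly form a thick subcategory. So $\Delta_E$ acts invertibly on $\Res_EY\in\thick(M_\fs)$ by \eqref{EDelta}, and Lemma~\ref{LDetect} applies.
\end{proof}

\subsection{Induction from the centralizer}
Let $L\le N_G(E)$ be the stabilizer of $\fs$, and let $g_1,\dots,g_n$ be representatives of $L/C$.

\begin{Lemma}\label{LDet}
There are homogeneous elements $\zeta_1,\dots,\zeta_n\in R_C$ such that $\det({}^{g_j}\zeta_i)\notin\fq$.
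\end{Lemma}

\begin{proof}
We first show that $L/C$ acts faithfully on the domain $R_C/\fq$. Given $g\in L\setminus C$, choose $\la\in\Hom(E,\F_p)$ with $\mu:={}^g\la-\la\neq0$. Let $p^a$ be the $p$-part of $|C:E|$. As $E$ is central in $C$, the Evens norm of $1+y_\la$ restricts to $(1+y_\la)^{|C:E|}$ on $E$. Taking the component of degree $2p^a$, we find $\zeta\in R_C$ restricting to $y_\la^{p^a}$. Then ${}^g\zeta-\zeta$ restricts to $y_\mu^{p^a}$, which is not in $\fs$ by \eqref{EDelta}. This proves faithfulness.

Let $K$ be the field of fractions of $R_C/\fq$. By Dedekind's lemma on the independence of automorphisms, the vectors $({}^{g_1}\zeta,\dots,{}^{g_n}\zeta)$ with $\zeta\in R_C/\fq$ span $K^n$. Those with $\zeta$ homogeneous therefore contain a basis.
\end{proof}

\begin{Proposition}\label{PInd}
There are even integers $d_1,\dots,d_n$ such that
$\Ind_C^GM_\fq\cong\bigoplus_{i=1}^nM[d_i]$ in $\cD(G)$.
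\end{Proposition}

\begin{proof}
Take $\zeta_i$ as in Lemma~\ref{LDet} and put $d_i:=\deg\zeta_i$. Let $\phi_i\colon\Ind_C^GM_\fq\to M[d_i]$ be adjoint to the composition
\[
M_\fq\longrightarrow\Res_CM\xrightarrow{\ \zeta_i\ }\Res_CM[d_i],
\]
and put $\phi:=(\phi_1,\dots,\phi_n)$. By Lemma~\ref{LDetect} applied to the cone of $\phi$, it is enough to show that $\Res_E\phi$ is invertible.

The term of the Mackey formula for $\Res_E\Ind_C^GM_\fq$ corresponding to $EgC$ is zero unless some prime of $R_{E\cap{}^gC}$ lies over ${}^g\fq$. The source of such a prime must be $({}^gE,{}^g\fs)$. This forces ${}^gE\le E$, that is, $g\in N_G(E)$. Similarly, the primes of $R_E$ over $\fp$ are the $N_G(E)$-conjugates of $\fs$. Hence
\[
\Res_E\Ind_C^GM_\fq\cong\bigoplus_{g\in N_G(E)/C}M_{{}^g\fs},\qquad
\Res_EM=\bigoplus_{g\in N_G(E)/L}M_{{}^g\fs}.
\]
On the summand labeled by $gC$, the map $\Res_E\phi_i$ is multiplication by the restriction of ${}^g\zeta_i$. So $\Res_E\phi$ is the direct sum, over $g\in N_G(E)/L$, of the maps
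\[
M_{{}^g\fs}^{\oplus n}\longrightarrow\bigoplus_{i=1}^nM_{{}^g\fs}[d_i]
\]
given by the restrictions of the matrices $({}^{gg_j}\zeta_i)$. The determinant of such a restriction is a homogeneous element outside ${}^g\fs$. It acts invertibly on $M_{{}^g\fs}$, so the map is invertible.
\end{proof}

\section{Perfect complexes in thick subcategories}\label{SPerf}

In this section we assume that one of the following holds:
\begin{enumerate}
\item[(a)] $G$ satisfies condition (i) of Theorem~\ref{TA};
\item[(b)] $M$ is a complex of modules over a block $B=kGb$ satisfying the hypothesis of Theorem~\ref{TB}.
\end{enumerate}

\subsection{Twisting by a $p$-quotient}\label{SSTwist}
Let $e$ be a central idempotent of $kC$. By a \emph{twist} for $e$ we mean an exact $k$-linear endofunctor $T$ of the category of $kCe$-modules such that:
\begin{enumerate}
\item[(1)] there is a chain of subfunctors $0=T_0\subset T_1\subset\dots\subset T_m=T$ with $m>0$ and each $T_j/T_{j-1}$ isomorphic to the identity functor;
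\item[(2)] $\Delta_E$ acts as zero on $\Res_ETY$ for every $Y\in D^b(kCe)$.
\end{enumerate}

\begin{Lemma}\label{LTwist}
In case {\rm (a)}, there is a twist for $e=1$. In case {\rm (b)}, there is a twist for every $e$ such that $(E,e)$ is a $B$-Brauer pair.
\end{Lemma}

\begin{proof}
In case (a), let $1\neq z\in E$. Since $O^p(C)\le O^p(C_G(z))$, the subgroup $F:=E\cap O^p(C)$ is proper in $E$. Put $TV:=V\otimes k[C/O^p(C)]$. All composition factors of $k[C/O^p(C)]$ are trivial, which gives (1). Its restriction to $E$ is a sum of copies of $k[E/F]$. So $\Res_ETY$ is induced from $F$, which gives (2).

In case (b), apply Theorem~\ref{TPuig} to $kCe$. We have $E\le P$, and $F:=E\cap Q$ is proper in $E$. For an $A$-module $V$, put $T'V:=V\otimes k[P/Q]$, where $a\in A_u$ acts as $a\otimes u$. As above, $T'$ has a filtration as in (1), and $\Res_ET'Y$ is induced from $F$ for every complex $Y$ of $A$-modules. We transport $T'$ along the Morita equivalence between $A$ and $kCe$, setting $TV:=kCi\otimes_AT'(iV)$. The right $A$-module $kCi$ is projective and $E$ is central in $C$. So the complex $\Res_ETY$ is a direct summand of a finite sum of copies of $\Res_ET'(iY)$, and (2) follows.
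\end{proof}

\begin{Lemma}\label{LTors}
The class of $M_\fq$ has finite order in $K_0(\thick(M_\fq))$.
\end{Lemma}

\begin{proof}
Let $T$ be a twist for $e$. By (1), there are exact triangles
\[
T_{j-1}Y\to T_jY\to Y\to T_{j-1}Y[1],
\]
natural in $Y\in D^b(kCe)$. Thus $T_jY\in\thick(Y)$. So the functors $T_j$ and these triangles descend to the Verdier quotient $D^b(kCe)_\fp$, and extend to its idempotent completion. It follows that $T(eM_\fq)$ lies in $\thick(M_\fq)$ and has class $m[eM_\fq]$ there. It is a direct summand of $T(e\Res_CM)$, so it is zero by (2) and Corollary~\ref{CDetect}. Hence $[eM_\fq]$ has finite order. This settles case (a).

In case (b), put $f:=\Br_E(b)$. This is the sum of the idempotents $e$ for which $(E,e)$ is a $B$-Brauer pair, so it remains to show that $(1-f)M_\fq=0$. The element $b-f$ is a sum of relative traces to $E$ from proper subgroups, and it acts on $M$ as $1-f$. So the endomorphism $1-f$ of $\Res_EM$ factors through a sum of complexes induced from proper subgroups of $E$. Therefore $\Delta_E$ acts as zero on $(1-f)\Res_EM$, and Corollary~\ref{CDetect} applies again.
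\end{proof}

\subsection{Induction on the support}

\begin{Theorem}\label{TNum}
Under assumption {\rm (a)} or {\rm (b)}, the object $M$ is numerically perfect.
\end{Theorem}

\begin{proof}
We use Noetherian induction on the closed set $\supp M$. There is nothing to prove if $M$ is perfect. Otherwise, choose $\fp$ as in Section~\ref{SLoc}. Put $\cS:=\thick(M)\subseteq D^b(kG)$, and let $\tilde\cS$ be the closure of $\cS_\fp$ under direct summands in $\cD(G)$.

By Proposition~\ref{PInd}, the functor $\Ind_C^G$ maps $\thick(M_\fq)$ to $\tilde\cS$ and sends $[M_\fq]$ to $n[M]$. So, by Lemma~\ref{LTors}, we have $r[M]=0$ in $K_0(\tilde\cS)$ for some $r>0$. The map $K_0(\cS_\fp)\to K_0(\tilde\cS)$ is injective, because $\cS_\fp$ is dense in $\tilde\cS$, see \cite[Corollary 2.3]{Tho}. Let $\cS'\subseteq\cS$ consist of the objects whose support does not contain $\fp$. Since $\cS_\fp=\cS/\cS'$, the sequence
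\[
K_0(\cS')\to K_0(\cS)\to K_0(\cS_\fp)\to0
\]
is exact. Hence $r[M]=[M']$ in $K_0(\cS)$ for some $M'\in\cS'$. Now $\supp M'$ is a proper subset of $\supp M$, and $M'$ satisfies the same assumption as $M$. By induction, $M'$ is numerically perfect, and therefore so is $M$.
\end{proof}

Theorem~\ref{TB} follows from Theorem~\ref{TNum} and Lemmas~\ref{LNum} and~\ref{LAb}.

\begin{Remark}
The assumptions were used only for the sources of primes in $\supp M$. So, for an arbitrary finite group, $M$ is numerically perfect provided that no prime in $\supp M$ has a source $(E,\fs)$ with $1\neq E\le O^p(C_G(E))$.
\end{Remark}

\section{Periodic modules with no cohomology}\label{SPer}

\subsection{A determinant calculation}
The following lemma is an instance of Eisenbud's theory of matrix factorizations \cite{Eis}. We give a direct proof.

\begin{Lemma}\label{LMF}
Let $V$ and $W$ be free $k[[X]]$-modules of finite ranks $m$ and $l$, and let $0<r<d$. Suppose that $a\colon W\to V$ and $b\colon V\to W$ are linear maps such that $X^r-ba$ is $X^{d-r}$ times an automorphism of $W$. Then the cokernel of $X^r-ab$ on $V/X^dV$ has dimension $rm+(d-2r)l$.
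\end{Lemma}

\begin{proof}
By Sylvester's identity, $\det(X^r-ab)=X^{r(m-l)}\det(X^r-ba)$, which has valuation $rm+(d-2r)l$. This is the dimension of the cokernel of $X^r-ab$ on $V$. Over $k((X))$ we have
\[
(X^r-ab)^{-1}=X^{-r}\big(1+a(X^r-ba)^{-1}b\big).
\]
So $X^d(X^r-ab)^{-1}$ preserves $V$, and the cokernel is annihilated by $X^d$.
\end{proof}

\subsection{The construction}

\begin{Theorem}\label{TPer}
Let $H$ be a finite group, and let $z\in Z(H)\cap O^p(H)$ be a $p$-element of order $d>2$. Then there is a $kH$-module $M$ with $H^*(H,M)=0$ and $\langle k,M\rangle=(d-2)/d$.
\end{Theorem}

\begin{proof}
Put $X:=z-1$, so that $k\langle z\rangle=k[X]/(X^d)$. Let $P$ be the projective cover of the trivial module. Let $P_0\subseteq P$ be the sum of the images of all homomorphisms from projective covers of non-trivial simple modules. Then all composition factors of $P/P_0$ are trivial. So $O^p(H)$ acts trivially on $P/P_0$, and $XP\subseteq P_0$. By projectivity of $P$, there are a direct sum $P'$ of projective covers of non-trivial simple modules and homomorphisms
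\[
\al\colon P\to P',\qquad\be\colon P'\to P\qquad\text{with}\quad\be\al=X.
\]
Define commuting endomorphisms of $P'$ by
\[
\pi:=\al\be,\qquad\eps:=1-X^{d-2},\qquad u:=X-\eps\pi,\qquad v:=X^{d-1}+\eps\pi .
\]
Since $\pi^2=X\pi$ and $X^d=0$, we have
\[
uv=vu=\eps X\pi(1-X^{d-2}-\eps)=0 .
\]

Let $f\in kH$ be a primitive idempotent. As $z$ is central, $fP'$ and $fP$ are free modules over $k[X]/(X^d)$, of ranks $m$ and $l$, say. Lift them to free $k[[X]]$-modules, and lift the restrictions of $\al,\be$ to maps $\tilde\al,\tilde\be$. Then $\tilde\be\tilde\al=X+X^d\gamma$ for some endomorphism $\gamma$, and so
\[
X-\eps\tilde\be\tilde\al=X^{d-1}(1-\eps X\gamma),\qquad
X^{d-1}+\eps\tilde\be\tilde\al=X(1+\eps X^{d-1}\gamma).
\]
Lemma~\ref{LMF}, with $r=1$ and with $r=d-1$, gives
\begin{equation}\label{EDim}
\dim f\coker u=m+(d-2)l,\qquad\dim f\coker v=(d-1)m-(d-2)l .
\end{equation}
These dimensions add up to $dm=\dim fP'$. Hence the complex
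\[
\cdots\xrightarrow{\ v\ }P'\xrightarrow{\ u\ }P'\xrightarrow{\ v\ }P'\xrightarrow{\ u\ }\cdots
\]
is exact. Thus $M:=\coker u$ has an injective resolution with all terms equal to $P'$. Since $\Hom_{kH}(k,P')=0$, we get $H^*(H,M)=0$. Finally, \eqref{EDim} shows that
\[
d\,\varphi_M=\varphi_{P'}+(d-2)\varphi_P .
\]
As $\langle k,P'\rangle=0$ and $\langle k,P\rangle=1$, the theorem follows.
\end{proof}

The theorem says nothing about involutions. For symmetric groups in characteristic $2$ we use the following example, for which no novelty is claimed. Its restriction to the quaternion group is one of Dade's endotrivial modules \cite{Dade}, and to the best of our recollection an example of this kind appears in \cite{BCR}.

\begin{Example}\label{ExSL}
Let $p=2$ and $H=SL_2(3)=Q_8\rtimes\langle t\rangle$. Write $Q_8=\langle a,b\rangle$, with $t$ permuting $a$, $b$ and $c:=ab$ cyclically. Let $\om\in k$ be a primitive cube root of unity. In $\Lambda:=kQ_8$, put
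\[
s:=1+a^2,\qquad x:=a+\om b+\om^2c,\qquad y:=a+\om^2b+\om c.
\]
Replacing $t$ by $t^{-1}$ if necessary, we have ${}^tx=\om x$ and ${}^ty=\om^2y$. Multiplying out gives
\[
x^2=sy,\qquad y^2=sx,\qquad xy+yx=s(a+b+c).
\]
As $s^2=0$, it follows that $x^2y=yx^2=y^2x=xy^2=0$. The elements $1,x,y,xy$ form a basis of $\Lambda/s\Lambda\cong s\Lambda$. So $x,yx,sx,sy,sxy$ are linearly independent elements of $\Lambda x$. Also, $xy$, $yxy=sy(a+b+c)$ and $sxy$ are linearly independent elements of $\Lambda xy$. The same holds with $x$ and $y$ interchanged.

Let $e_j\in k\langle t\rangle$ be the primitive idempotent with $te_j=\om^je_j$, and put $P_j:=kHe_j=\Lambda e_j$. The relations above and a dimension count show that right multiplications give an exact complex of period four:
\[
\cdots\to P_2\xrightarrow{\ x\ }P_1\xrightarrow{\ xy\ }P_1\xrightarrow{\ y\ }P_2\xrightarrow{\ yx\ }P_2\to\cdots .
\]
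The projective cover $P_0$ of $k$ does not occur. So $M:=\Lambda xye_1$ satisfies $H^*(H,M)=0$. The eigenvalues of $t$ on $M$ are $\om,1,\om$, whence $\varphi_M(t)+\varphi_M(t^{-1})=0$ and $\langle k,M\rangle=3/24=1/8$.
\end{Example}

\begin{Lemma}\label{LSub}
Let $H\le G$. If there is a $kH$-module $M$ with $H^*(H,M)=0$ and $\langle k,M\rangle\neq0$, then there is a module with the same properties in the principal block of $kG$.
\end{Lemma}

\begin{proof}
Take the principal block component of $\Ind_H^GM$, and use Shapiro's lemma and Frobenius reciprocity.
\end{proof}

\subsection{Proofs of Theorem~\ref{TA} and Corollary~\ref{CC}}

\begin{proof}[Proof of Theorem~\ref{TA}]
Assume (i). By Theorem~\ref{TNum}, there is a perfect complex $Y\in\thick(k)$ with non-zero Euler characteristic. The cohomology of any object of $\thick(k)$ has only trivial composition factors, so (ii) holds.

Let $Y$ be as in (ii), with Euler characteristic $n$. It is built from shifts of $k$ by finitely many cones. So, for any $M$, the perfect complex $Y\otimes M$ lies in $\thick(M)$ and has class $n[M]$ there. Now (iii) follows from Lemma~\ref{LNum}. Statement (iv) is a special case of (iii).

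Finally, let $p$ be odd, and let $z$ be an element violating (i). Apply Theorem~\ref{TPer} with $H=C_G(z)$ and $d=p$. By Lemma~\ref{LSub}, statement (iv) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CC}]
By a theorem of Brauer, an irreducible character $\psi$ lies in the principal block if and only if $\sum_{g\in G_{p'}}\psi(g)\neq0$, see \cite[Chapter 3]{Nav}. So $\langle k,M\rangle\neq0$ in both cases of part (i), and Theorem~\ref{TA} applies. For odd $p$, the preceding proof shows that condition (i) of Theorem~\ref{TA} is equivalent to the Euler formula for the principal block alone. Part (ii) now follows from \S\ref{SSEuler}.
\end{proof}

\section{Symmetric groups and Turner doubles}\label{SSym}

Throughout the section, $B$ is a block of $k\Si_n$ of weight $w$. We may assume that $w>0$.

\subsection{Ungraded modules}

\begin{proof}[Proof of Theorem~\ref{TD}{\rm (i)}]
By \cite{CR} and \S\ref{SSEuler}, we may assume that $B$ is the principal block of $k\Si_{pw}$.

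Let $p$ be odd. If $w<p$, then Theorem~\ref{TB} applies. If $w\ge p$, consider the subgroup $H:=C_p\wr\Si_p$ of $\Si_{pw}$, and write its base group as $\F_p^p$. The group $O^p(H)$ contains the transpositions of $\Si_p$. Being normal, it contains all vectors in $\F_p^p$ with coordinate sum zero. In particular, it contains the central element $(1,\dots,1)$. So the Euler formula fails by Theorem~\ref{TPer} and Lemma~\ref{LSub}.

Let $p=2$. The action of $SL_2(3)$ on the non-zero vectors of $\F_3^2$ embeds it in $\Si_8$. So the Euler formula fails for $w\ge4$ by Example~\ref{ExSL} and Lemma~\ref{LSub}. If $w\le3$, an involution $z\in\Si_{2w}$ is a product of $m\le3$ disjoint transpositions, and its centralizer is $(C_2\wr\Si_m)\times\Si_{2w-2m}$. The element $z$ has non-trivial image in a quotient $2$-group of this centralizer: use the sign for $m=1,3$, and the projection to $C_2\wr\Si_2$ for $m=2$. So Theorem~\ref{TA} applies.
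\end{proof}

\subsection{Graded modules}
The next argument follows the Hilbert series method used by Avramov and Buchweitz \cite{AB} for commutative graded rings.

\begin{Lemma}\label{LGr}
Let $A=\bigoplus_{j\ge0}A^j$ be a finite dimensional graded $k$-algebra with non-singular Cartan matrix, such that $A^0$ has finite global dimension. Define $\langle\cdot,\cdot\rangle$ as in \S\ref{SSEuler}. If $M,N$ are bounded complexes of graded $A$-modules and $\chi(M,N)$ is defined, then $\chi(M,N)=\langle M,N\rangle$.
\end{Lemma}

\begin{proof}
Let $L_1,\dots,L_l$ be the simple modules, placed in degree zero, and let $P_1,\dots,P_l$ be their graded projective covers. The graded Cartan matrix is non-singular at $q=1$. So we can write $[M]=\sum_jm_j(q)[P_j]$ for unique rational functions $m_j(q)$, which are regular at $q=1$. We claim that
\begin{equation}\label{EGr}
\sum_i(-1)^i\dim_q\Ext_A^i(M,N)=\sum_jm_j(q^{-1})\,[N:L_j]_q\qquad\text{in }\Q((q^{-1})),
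\end{equation}
where the sum on the left converges. By additivity, it is enough to check this when $M$ and $N$ are modules.

Suppose that $M$ is concentrated in degrees $\ge a$. The degree $a$ part of its minimal graded projective resolution is a minimal projective resolution of $M^a$ over $A^0$, and so is finite. Thus some syzygy of $M$ is concentrated in degrees $>a$. Repeating the argument, we see that the lowest degree of the $i$th term of the resolution tends to infinity with $i$. The alternating sum of the graded multiplicities of $P_j$ in the resolution therefore converges in $\Z((q))$. It equals $m_j(q)$, by uniqueness. Applying $\Hom_A(-,N)$ to the resolution gives \eqref{EGr}.

If $\chi(M,N)$ is defined, the left hand side of \eqref{EGr} is a Laurent polynomial. Then \eqref{EGr} is an identity of rational functions, and we evaluate it at $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}{\rm (ii)}]
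The complexes of bimodules which give the equivalences of \cite{CR} are built from the categorical $\mathfrak{sl}_2$-actions on the blocks, and these actions are graded, see \cite{BK,KK}. So $B$ is graded derived equivalent to a RoCK block of weight $w$. By the main theorem of \cite{EK}, that block is graded Morita equivalent to the Turner double $A:=D_Q(w,w)_k$, where $Q$ is a quiver of type $A_{p-1}$. The algebra $A$ is non-negatively graded, and
\[
A^0\cong\bigoplus_{w_1+\dots+w_{p-1}=w}S(w,w_1)_k\otimes\dots\otimes S(w,w_{p-1})_k,
\]
where the factors are classical Schur algebras, see the proof of the Morita equivalence in \cite{EK}. Schur algebras are quasi-hereditary, so $A^0$ has finite global dimension. Both $\chi$ and $\langle\cdot,\cdot\rangle$ are preserved by the equivalences, and Lemma~\ref{LGr} completes the proof.
\end{proof}

In particular, none of the $k\Si_n$-modules obtained from Lemma~\ref{LSub} can be graded.

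\end{document}
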